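\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\opt}{{\sf Opt}}
\newcommand{\optd}{{\sf Opt}_{\rm diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\probR}{\textsc{Mergeable Sum of Radii}\xspace}
\newcommand{\probD}{\textsc{Mergeable Sum of Diameters}\xspace}

\begin{document}

\title{Polynomial-Time Approximation of Sum-of-Radii Clustering\\ under Mergeable Constraints}
\author{Claude}
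\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sum-of-radii clustering under mergeable constraints, a class that contains the usual proportional notions of group fairness. Our main result is a deterministic polynomial-time $4$-approximation for every such constraint, given only a membership test. For general mergeable constraints, and even for fairness with three groups, the previously known constant-factor approximations take time exponential in the number $k$ of clusters. We also give a $(2+\varepsilon)$-approximation running in time $\Oh(1/\varepsilon)^k\cdot n^{\Oh(1)}$, and show that no ratio below $4/3$ is achievable in polynomial time unless ${\sf P}={\sf NP}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Constrained clustering} asks for a partition of a data set into clusters that are geometrically small and also satisfy a side condition. The best-known condition of this kind is \emph{fairness}, which requires every cluster to contain the protected groups in prescribed proportions~\cite{Chierichetti17,Bera19}. Other examples are lower bounds on cluster sizes, diversity requirements, and pairs of points that must stay together. All of these are \emph{mergeable}: the union of two disjoint admissible clusters is again admissible.

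Mergeable constraints have received particular attention for the \emph{sum-of-radii} objective. Without constraints, this objective has had constant-factor approximations since the work of Charikar and Panigrahy~\cite{CharikarP04}. With a general mergeable constraint, the known algorithms are fixed-parameter tractable (FPT) in the number $k$ of clusters. Drexler et al.~\cite{Drexler23} gave an approximation scheme in Euclidean space. In general metrics, Carta et al.~\cite{Carta24} obtained the ratio $6+\varepsilon$, Bandyapadhyay and Chen~\cite{BandyapadhyayC25} the ratio $4+\varepsilon$, and Gadekar~\cite{Gadekar26} the ratio $8/3+\varepsilon$.

Much less is known in polynomial time. Bagheri Nezhad, Bandyapadhyay, and Chen~\cite{Nezhad25} found constant-factor approximations, with ratios above $100$, for two special cases of fairness. In the first there are two groups, whose ratio in each cluster is bounded by an integer. In the second, all groups are equally represented in each cluster. To the best of our knowledge, general proportions remained open already for three groups, and so did the following question.

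\begin{tcolorbox}[colback=green!5!white,colframe=blue!40!black]
Can the sum of radii be approximated within a constant factor in polynomial time under every mergeable constraint?
\end{tcolorbox}

We answer this question affirmatively. Let $(P,d)$ be a metric space on $n$ points. For a nonempty set $S\subseteq P$, put
\[
\rad(S)=\min_{c\in P}\max_{p\in S}d(c,p)\qquad\text{and}\qquad \diam(S)=\max_{p,q\in S}d(p,q).
\]
A family $\cF$ of nonempty subsets of $P$ is \emph{mergeable} if $S\cup S'\in\cF$ for all disjoint $S,S'\in\cF$. We call its members \emph{admissible}. A \emph{feasible clustering} is a partition of $P$ into at most $k$ admissible sets.

\begin{tcolorbox}[colback=white,colframe=black!25,coltitle=black,title=\probR]
\begin{tabular}{@{}lp{0.85\textwidth}}
\emph{Input:} & A metric space $(P,d)$, a positive integer $k$, and an oracle that decides membership in a mergeable family $\cF$ with $P\in\cF$.\\
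\emph{Task:} & Find a feasible clustering $\Pi$ minimizing $\sum_{S\in\Pi}\rad(S)$.
\end{tabular}
\end{tcolorbox}

The assumption $P\in\cF$ just says that a feasible clustering exists. Replacing $\rad$ by $\diam$ gives the problem \probD. Our main result applies to both.

\begin{restatable}{theorem}{Main}\label{thm:main}
\probR and \probD admit deterministic $4$-approximation algorithms that use polynomial time and polynomially many membership queries.
\end{restatable}

Any system of conditions $\sum_{p\in S}a_j(p)\geq b_j$ with all $b_j\geq 0$ defines a mergeable family whose membership is easy to test. Fairness conditions have this form, so we obtain the following.

\begin{corollary}\label{cor:fair}
Let $P_1,\ldots,P_\ell\subseteq P$ be any number of possibly overlapping groups. Suppose that every cluster $S$ must satisfy given conditions of the forms $\alpha_i|S|\leq |S\cap P_i|\leq\beta_i|S|$ and $|S\cap P_i|\leq t_{ij}|S\cap P_j|$, with rational coefficients. Then the minimum sum of radii can be approximated within a factor of $4$ in polynomial time, with no violation of these conditions or of the bound $k$.
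\end{corollary}

The same circle of ideas improves the best FPT ratio. The ratio below matches the one that Chen et al.~\cite{Chen24} obtained in FPT time without constraints.

\begin{restatable}{theorem}{FPT}\label{thm:fpt}
For every rational $\varepsilon\in(0,1]$, \probR and \probD admit deterministic $(2+\varepsilon)$-approximation algorithms running in time $\Oh(1/\varepsilon)^k$ times a polynomial in the input size.
\end{restatable}

The unconstrained sum of radii has a quasi-polynomial-time approximation scheme~\cite{Gibson10}. Under mergeable constraints, a constant loss cannot be avoided.

\begin{restatable}{theorem}{Hard}\label{thm:hard}
For every fixed $k\geq2$, it is {\sf NP}-hard to approximate \probR within a factor smaller than $4/3$. This holds even for points on a line and the constraint that every cluster meets each of several given groups. The factor $4/3$ is achievable in polynomial time for every fixed $k$.
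\end{restatable}

\medskip\noindent
\textbf{Related work.}
For the unconstrained sum of radii, the ratio $3.504+\varepsilon$ of~\cite{CharikarP04} was lowered to $3.389$ by Friggstad and Jamshidian~\cite{FriggstadJ22} and to $3+\varepsilon$ by Buchem et al.~\cite{Buchem24}. Ratios below $4$ are also known for lower bounds on cluster sizes~\cite{AhmadianS16,Buchem24}, and Theorem~\ref{thm:main} does not improve on these cases. The sum of diameters is {\sf NP}-hard to approximate within $2-\varepsilon$ even without constraints~\cite{Doddi00}. Upper bounds on cluster sizes are not mergeable; FPT approximations for them were initiated by Inamdar and Varadarajan~\cite{InamdarV20}. For comparison with Corollary~\ref{cor:fair}, Vakilian~\cite{Vakilian26} recently obtained the ratio $\Oh(\log k)$ for $k$-median under pairwise fairness with many groups.

\medskip\noindent
\textbf{Our approach.}
Our algorithm bears some resemblance to the lossy kernel for same-size clustering of Bandyapadhyay, Fomin, Golovach, Purohit, and Simonov~\cite{BFGPS21}. Their algorithm greedily sets aside every group of points that can stand as a cluster on its own, and it bounds what remains by showing that each remaining cluster forces a positive cost. It also links nearby points into parts that no cheap cluster can cross, and bounds the extent of a part by the length of a chain of links.

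Crossing also matters under mergeable constraints. A part that no optimal cluster crosses is a union of optimal clusters, and so it is admissible. Equivalently, \emph{every inadmissible part is crossed by an optimal cluster}, and the optimum can be charged for it. Linking points up to one global distance threshold, as in~\cite{BFGPS21}, turns this observation into an $\Oh(k)$-approximation. To obtain a constant, we give each part its own budget. A part is set aside while it is admissible. Otherwise its budget grows, and parts are linked by a ball as soon as their budgets pay for its radius. Once all parts are admissible, we let all budgets grow until at most $k$ parts remain.

The growth of budgets is the moat-growing method of Agrawal, Klein, and Ravi~\cite{AKR95} and Goemans and Williamson~\cite{GW95}, with balls in place of edges as in~\cite{CharikarP04}. The usual analysis of that method does not apply, because one budget may pay for many balls. We therefore do not bound the total radius of the linking balls. Instead, we connect any two points of a part by a chain of balls that charges each budget at most twice (Lemma~\ref{lem:dist}). Paths that cross each set of a laminar family at most twice appear in the work of Svensson, Tarnawski, and V\'egh~\cite{STV20} on the asymmetric traveling salesman problem. In our setting a ball also charges sets that the chain never enters, and the induction has to account for them. Finally, as in~\cite{CharikarP04}, we guess the largest optimal balls to absorb an additive error.

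\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and records the basic observation about crossing. Theorems~\ref{thm:main}, \ref{thm:fpt}, and~\ref{thm:hard} are proved in Sections~\ref{sec:main}, \ref{sec:fpt}, and~\ref{sec:hard}, respectively. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Metrics and clusterings.}
Distances are nonnegative rationals, and distinct points may be at distance zero. For nonempty $X,X'\subseteq P$, let $d(X,X')$ be the minimum of $d(p,q)$ over $p\in X$ and $q\in X'$. We write $\opt$ for the minimum sum of radii of a feasible clustering, and $\optd$ for the minimum sum of diameters. Since $\rad(S)\leq\diam(S)\leq2\rad(S)$, we have $\opt\leq\optd$. All our upper bounds on radii use a center inside the cluster, so the results also hold if this is required.

\paragraph{Balls and joins.}
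A \emph{ball} $B$ is given by a center $c\in P$ and a radius $r(B)\in\{d(c,p)\mid p\in P\}$. We also write $B$ for the set $\{p\in P\mid d(c,p)\leq r(B)\}$. There are at most $n^2$ balls, and every nonempty set $S$ is contained in a ball of radius $\rad(S)$.

A set $X$ \emph{crosses} a set $S$ if $X\cap S\neq\emptyset$ and $X\not\subseteq S$. Let $\Pi$ be a partition of $P$ and let $B$ be a ball. If $B$ meets at least two parts of $\Pi$, then \emph{joining along $B$} replaces the parts that meet $B$ by their union. Otherwise the operation does nothing. In both cases $B$ crosses no part afterwards, and further joins preserve this.

\medskip
The next lemma is the link between admissibility and the optimum.

\begin{lemma}\label{lem:uncrossed}
Let $\{O_1,\ldots,O_h\}$ be a feasible clustering, and let $X_i\supseteq O_i$ for each $i$. If a nonempty set $S\subseteq P$ is crossed by none of $X_1,\ldots,X_h$, then $S$ is a union of some of the clusters $O_i$, and $S$ is admissible. A partition of $P$ has at most $k$ parts of this kind.
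\end{lemma}

\begin{proof}
If $O_i$ meets $S$, then so does $X_i$. As $X_i$ does not cross $S$, we get $O_i\subseteq X_i\subseteq S$. Hence $S$ is the disjoint union of the clusters that meet it, and $S\in\cF$ by mergeability. Disjoint sets of this kind contain different clusters, and $h\leq k$.
\end{proof}

\section{Polynomial-Time Approximation}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We first describe the procedure that forms the core of the algorithm. Subsection~\ref{sec:tech} analyzes it, and Subsection~\ref{sec:proof} combines the bounds.

The procedure receives two balls $B_1$ and $B_2$ with radii $r_1\geq r_2$, which are a guess for the two largest optimal balls. Let $\cB$ be the family of all balls of radius at most $r_2$. The procedure maintains a partition $\Pi$ of $P$ and a \emph{budget} $y_S\geq0$ for each set $S$ that is or has been a part of $\Pi$. The budget of a new part is zero. The \emph{load} of a ball $B$ is
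\[
\load(B)=\sum_{S\colon B\text{ crosses }S}y_S,
\]
where the sum includes former parts.

The procedure works in rounds. A \emph{round}, for a given family of \emph{active} parts of $\Pi$, does the following.
\begin{itemize}
\item For each $B\in\cB$, let $a(B)$ be the number of active parts that $B$ crosses. If $a(B)=0$ for all $B\in\cB$, abort.
\item Among the balls $B\in\cB$ with $a(B)>0$, choose one minimizing $(r(B)-\load(B))/a(B)$. Call this minimum $\theta$ the \emph{step} of the round.
\item Add $\theta$ to the budget of every active part, and then join along the chosen ball.
\end{itemize}
The whole procedure is as follows.

\begin{tcolorbox}[colback=white,colframe=black!25,coltitle=black,title=Procedure \textsc{Grow}{$(B_1,B_2)$}]
\begin{description}
\item[Start.] Let $\Pi$ be the partition into singletons. Join along $B_1$, and then along $B_2$.
\item[Stage 1.] While some part is inadmissible, perform a round in which exactly the inadmissible parts are active.
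\item[Stage 2.] While $|\Pi|>k$, perform a round in which all parts are active.
\end{description}
Return $\Pi$.
\end{tcolorbox}

We denote by $\lambda$ the sum of the steps of all rounds of Stage~2.

\subsection{Technical lemmata}\label{sec:tech}

We begin with the basic properties of the procedure.

\begin{lemma}\label{lem:basic}
\textsc{Grow} runs in polynomial time and either aborts or returns a feasible clustering. At all times, $\load(B)\leq r(B)$ for every $B\in\cB$. The ball chosen in a round satisfies $\load(B)=r(B)$ at the moment of the join.
\end{lemma}

\begin{proof}
Initially all loads are zero. A round increases $\load(B)$ by exactly $\theta\cdot a(B)$. By induction and the choice of $\theta$, every step is nonnegative and both statements about loads hold.

The chosen ball crosses a part, so it meets at least two parts. Thus every completed round decreases $|\Pi|$, and there are at most $n-1$ of them. Each round multiplies a common denominator of the distances and budgets by an integer $a(B)\leq n$, so all numbers have polynomial bit length.

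After Stage~1 every part is admissible. Stage~2 only forms unions of disjoint admissible sets, and it ends with at most $k$ parts.
\end{proof}

Fix a feasible clustering $\{O_1,\ldots,O_h\}$ with sum of radii $\opt$, numbered so that $\rad(O_1)\geq\cdots\geq\rad(O_h)$. Let $B_i^*\supseteq O_i$ be a ball of radius $\rad(O_i)$. If $h=1$, let $B_2^*$ be any ball of radius zero. We call the guess \emph{correct} if $(B_1,B_2)=(B_1^*,B_2^*)$. For this guess, the budgets give a lower bound on the optimum.

\begin{lemma}\label{lem:lower}
For the correct guess, \textsc{Grow} does not abort, and the final budgets satisfy
\[
\sum_S y_S-k\lambda\leq\opt-r_1-r_2.
\]
\end{lemma}

\begin{proof}
The balls $B_3^*,\ldots,B_h^*$ belong to $\cB$. After the start, neither $B_1^*$ nor $B_2^*$ crosses a part. We apply Lemma~\ref{lem:uncrossed} with $X_i=B_i^*$.

In a round of Stage~1, every active part is inadmissible, and hence it is crossed by some $B_i^*$ with $i\geq3$. So the round does not abort, and it increases $\sum_{i\geq3}\load(B_i^*)$ by at least as much as it increases $\sum_Sy_S$. The value of $\lambda$ does not change.

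In a round of Stage~2, at least $|\Pi|-k>0$ parts are crossed by balls $B_i^*$ with $i\geq3$. Again the round does not abort. If its step is $\theta$, it increases $\sum_{i\geq3}\load(B_i^*)$ by at least $\theta(|\Pi|-k)$. This is exactly the increase of $\sum_Sy_S-k\lambda$.

Summing over all rounds and using Lemma~\ref{lem:basic}, we obtain
\[
\sum_Sy_S-k\lambda\leq\sum_{i\geq3}\load(B_i^*)\leq\sum_{i\geq3}r(B_i^*)=\opt-r_1-r_2.\qedhere
\]
\end{proof}

We now turn to the diameters of the parts. For the rest of this subsection, consider a run that does not abort, and let $y$ denote its final budgets. Let $\cL$ be the family of all sets that are parts of $\Pi$ at some time. This family is laminar. Every $S\in\cL$ other than a singleton was created by joining along a ball, which we call the \emph{link} of $S$. The parts that were united are the \emph{children} of $S$. A link is \emph{initial} if the join took place at the start, and \emph{paid} if it took place in a round.

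For $S\in\cL$ and $A\subseteq P$, define
\[
Y(S)=\sum_{\substack{R\in\cL\\ R\subseteq S}}y_R
\qquad\text{and}\qquad
w_S(A)=\sum_{\substack{R\in\cL,\ R\subseteq S\\ R\cap A\neq\emptyset}}y_R .
\]
Thus $0\leq w_S(A)\leq Y(S)$, and $w_S(A)=0$ if $A$ does not meet $S$. Let $f(S)$ be the total radius of the initial links of the sets $R\in\cL$ with $R\subseteq S$.

\begin{lemma}\label{lem:link}
If $S\in\cL$ has children $S_1,\ldots,S_m$ and a paid link $B$, then $r(B)=\sum_{i=1}^mw_{S_i}(B)$.
\end{lemma}

\begin{proof}
Consider the moment just before the join. The current and former parts that meet $B$ are exactly the members of $\cL$ that meet $B$ and lie inside some child. Since $m\geq2$, none of them contains $B$, so $B$ crosses them all. Their budgets never change again. Hence the sum in the statement is the load of $B$ at that moment, which equals $r(B)$ by Lemma~\ref{lem:basic}.
\end{proof}

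The following lemma is the heart of the analysis. We need it only for single points $A$ and $A'$, but the induction requires arbitrary sets. The negative terms express that a set which meets a large share of the budgets is correspondingly easy to reach.

\begin{lemma}\label{lem:dist}
Let $S\in\cL$, and let $A,A'\subseteq P$ both meet $S$. Then
\[
d(A\cap S,\,A'\cap S)\leq 4Y(S)-2w_S(A)-2w_S(A')+2f(S).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Phi_S(A,A')$. This quantity is defined for all $A,A'\subseteq P$ and is always nonnegative. Moreover,
\begin{equation}\label{eq:spare}
\Phi_S(A,A')\geq2Y(S)\quad\text{if at most one of $A$ and $A'$ meets $S$.}
\end{equation}

We use induction on $|S|$. If $S$ is a singleton, the distance is zero and the claim holds. Otherwise, let $S_1,\ldots,S_m$ be the children of $S$, and let $B$ be its link. Put $\delta=r(B)$ if $B$ is initial, and $\delta=0$ if $B$ is paid. Both $A$ and $A'$ meet $S$, so the budget $y_S$ enters $\Phi_S(A,A')$ with coefficient $4-2-2=0$. Therefore
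\begin{equation}\label{eq:rec}
\Phi_S(A,A')=2\delta+\sum_{i=1}^m\Phi_{S_i}(A,A').
\end{equation}

Suppose first that some child $S_i$ meets both $A$ and $A'$. By induction,
\[
d(A\cap S,A'\cap S)\leq d(A\cap S_i,A'\cap S_i)\leq\Phi_{S_i}(A,A').
\]
All terms in~\eqref{eq:rec} are nonnegative, and the claim follows.

Suppose now that no child meets both sets. Number the children so that $A$ meets $S_1$ and $A'$ meets $S_2$. Then $w_{S_1}(A')=0$ and $w_{S_2}(A)=0$. The ball $B$ meets every child, so the induction hypothesis gives
\begin{align*}
d(A\cap S_1,B\cap S_1)&\leq\Phi_{S_1}(A,B)=\Phi_{S_1}(A,A')-2w_{S_1}(B),\\
d(B\cap S_2,A'\cap S_2)&\leq\Phi_{S_2}(B,A')=\Phi_{S_2}(A,A')-2w_{S_2}(B).
\end{align*}
Any two points of $B$ are at distance at most $2r(B)$. By the triangle inequality,
\begin{equation}\label{eq:chain}
d(A\cap S,A'\cap S)\leq\Phi_{S_1}(A,A')+\Phi_{S_2}(A,A')+2\big(r(B)-w_{S_1}(B)-w_{S_2}(B)\big).
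\end{equation}
If $B$ is initial, the last term of~\eqref{eq:chain} is at most $2\delta$. If $B$ is paid, then by Lemma~\ref{lem:link} and~\eqref{eq:spare} this term equals
\[
2\sum_{i=3}^mw_{S_i}(B)\leq2\sum_{i=3}^mY(S_i)\leq\sum_{i=3}^m\Phi_{S_i}(A,A').
\]
In both cases, the right-hand side of~\eqref{eq:chain} is at most that of~\eqref{eq:rec}.
\end{proof}

Lemma~\ref{lem:lower} subtracts $k\lambda$ from the total budget. The last lemma shows that each final part can afford to give up $\lambda$, and that little is lost if fewer than $k$ parts remain.

\begin{lemma}\label{lem:final}
Let $\Pi$ be the clustering returned by \textsc{Grow}. Then
\begin{itemize}
\item[(i)] $\diam(S)\leq4(Y(S)-\lambda)+2f(S)$ for every $S\in\Pi$, and
\item[(ii)] $(k-|\Pi|)\lambda\leq r_2$.
\end{itemize}
\end{lemma}

\begin{proof}
In every round of Stage~2, every point lies in an active part. Thus, for each point $p$, the sets containing $p$ receive a total budget of exactly $\lambda$ during Stage~2.

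For (i), let $p,q\in S$. All members of $\cL$ containing $p$ are subsets of $S$, so $w_S(\{p\})\geq\lambda$. Likewise $w_S(\{q\})\geq\lambda$. Now apply Lemma~\ref{lem:dist} with $A=\{p\}$ and $A'=\{q\}$.

For (ii), we may assume that Stage~2 has at least one round, as otherwise $\lambda=0$. Let its last round join the parts $S_1,\ldots,S_m$ along a ball $B\in\cB$. Before this round there were at least $k+1$ parts, so $|\Pi|\geq k+2-m$. Each $S_i$ contains a point of $B$, and all budget given to sets containing that point was given to subsets of $S_i$. Hence $w_{S_i}(B)\geq\lambda$. By Lemma~\ref{lem:link},
\[
(k-|\Pi|)\lambda\leq m\lambda\leq r(B)\leq r_2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We restate the theorem for convenience.

\Main*

\begin{proof}
We run \textsc{Grow}$(B_1,B_2)$ for all pairs of balls with $r(B_1)\geq r(B_2)$. Among the runs that do not abort, we output a clustering with the smallest sum of diameters. There are at most $n^4$ pairs. By Lemma~\ref{lem:basic}, the algorithm takes polynomial time and its output is feasible.

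By Lemma~\ref{lem:lower}, the run for the correct guess returns a clustering $\Pi$. Every member of $\cL$ lies in exactly one part of $\Pi$. Therefore $\sum_{S\in\Pi}Y(S)=\sum_Ry_R$ and $\sum_{S\in\Pi}f(S)\leq r_1+r_2$. Using Lemmata~\ref{lem:final} and~\ref{lem:lower}, we get
\begin{align*}
\sum_{S\in\Pi}\diam(S)
&\leq4\Big(\sum_Ry_R-|\Pi|\lambda\Big)+2(r_1+r_2)\\
&=4\Big(\sum_Ry_R-k\lambda\Big)+4(k-|\Pi|)\lambda+2(r_1+r_2)\\
&\leq4(\opt-r_1-r_2)+4r_2+2(r_1+r_2)\\
&=4\opt-2(r_1-r_2)\;\leq\;4\opt.
\end{align*}
So the output has sum of diameters at most $4\opt\leq4\optd$. Since $\rad(S)\leq\diam(S)$, its sum of radii is at most $4\opt$ as well.
\end{proof}

\section{FPT Approximation}\label{sec:fpt}

When time exponential in $k$ is allowed, we can set aside admissible sets one at a time and guess their radii. We use a ball-growing argument; separating an optimal solution by a ball also underlies~\cite{Gibson10}. The next lemma shows that a ball that no cluster crosses is found before its radius exceeds the cost of the clusters inside it.

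\begin{lemma}\label{lem:carve}
Let $R\subseteq P$ be partitioned into nonempty clusters, let $p\in R$, and let $\eta>0$. For an integer $j\geq0$, put $S_j=\{q\in R\mid d(p,q)\leq j\eta\}$. Then there is $j$ such that $S_j$ is a union of clusters and
\[
j\eta\leq\sum_{O\subseteq S_j}(\diam(O)+\eta),
\]
where the sum is over the clusters contained in $S_j$.
\end{lemma}

\begin{proof}
Let $j$ be the smallest index such that no cluster crosses $S_j$. It exists because $S_j=R$ for large $j$. The set $S_j$ is a union of clusters.

For each $i\in\{0,\ldots,j-1\}$, some cluster $O$ crosses $S_i$. This cluster meets $S_j$, and so it is contained in $S_j$. A cluster $O$ crosses $S_i$ exactly when
\[
\min_{q\in O}d(p,q)\leq i\eta<\max_{q\in O}d(p,q).
\]
The two bounds differ by at most $\diam(O)$. Hence $O$ crosses $S_i$ for at most $\diam(O)/\eta+1$ indices $i$. Summing over the clusters in $S_j$ proves the inequality.
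\end{proof}

\FPT*

\begin{proof}
Fix one of the two objectives. Let $\Omega$ be an optimal clustering for it, and let $\mu$ be its cost. By Theorem~\ref{thm:main}, we can compute a feasible clustering of cost $M$ with $\mu\leq M\leq4\mu$. If $M=0$, we return it. Otherwise, put $\eta=\varepsilon M/(8k)$, so that $k\eta\leq\varepsilon\mu/2$. Put also $J=\lfloor16k/\varepsilon\rfloor+k$.

We try all sequences $(j_1,\ldots,j_k)$ of nonnegative integers with sum at most $J$. For each of them, we start with $R=P$ and do the following for $i=1,\ldots,k$, as long as $R\neq\emptyset$. We take the first point $p_i$ of $R$ in a fixed order, form the cluster $C_i=\{q\in R\mid d(p_i,q)\leq j_i\eta\}$, and remove $C_i$ from $R$. We keep the result if $R$ becomes empty and all clusters are admissible. Finally, we output the cheapest clustering kept. The number of sequences is $\binom{J+k}{k}\leq(e(16/\varepsilon+2))^k$, which gives the running time.

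Consider the sequence obtained by choosing each $j_i$ by Lemma~\ref{lem:carve}, applied to the clusters of $\Omega$ inside the current set $R$. Inductively, $R$ is a union of clusters of $\Omega$, and so is $C_i$. Thus $C_i$ is admissible. Each $C_i$ contains at least one cluster of $\Omega$, so $R$ is exhausted within $k$ iterations. We set the unused entries of the sequence to zero. With $D=\sum_{O\in\Omega}\diam(O)$, the lemma gives
\[
\sum_ij_i\eta\leq D+k\eta.
\]
For both objectives $D\leq2\mu\leq2M$. Hence $\sum_ij_i\leq16k/\varepsilon+k$, and this sequence is among those tried.

For the sum of radii, the resulting clustering costs at most $D+k\eta\leq(2+\varepsilon)\mu$. For the sum of diameters we have $D=\mu$, and it costs at most $2(D+k\eta)\leq(2+\varepsilon)\mu$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

As in the lower bounds of~\cite{BFGPS21}, the hardness comes from deciding how to split a block of identical points between clusters. The matching upper bound merges overlapping balls, which is the standard way to handle mergeable constraints in FPT time~\cite{Carta24,BandyapadhyayC25,Gadekar26}. We include it to show that the reduction is tight, and claim no novelty for it.

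\Hard*

\begin{proof}
We reduce from \textsc{Set Splitting}, which is {\sf NP}-complete~\cite{GareyJ79}. Its input is a set $V$ and nonempty subsets $E_1,\ldots,E_m$ of $V$, where $m\geq1$. The question is whether $V$ can be partitioned into two sets $V_1$ and $V_2$, each of which meets every $E_j$.

On the real line, place all elements of $V$ at position $4$. Add four further points $p_0,p_2,p_5,p_6$ at positions $0,2,5,6$. A set is admissible if it meets every $E_j$. This family is mergeable and contains the set $P$ of all points.

If a splitting $V_1,V_2$ exists, then $\{p_0,p_2\}\cup V_1$ and $\{p_5,p_6\}\cup V_2$ are admissible. With centers $p_2$ and $p_5$, their radii sum to $3$. If no splitting exists, there are no two disjoint admissible sets. The only feasible clustering is then $\{P\}$, whose radius is $4$. An algorithm with ratio smaller than $4/3$ would distinguish the two cases.

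For the upper bound, we try all lists of at most $k$ balls. For each list, we start from singletons and join along all its balls. We output the cheapest feasible clustering found. This takes $n^{\Oh(k)}$ time. For the list $B_1^*,\ldots,B_h^*$ of optimal balls, the result is feasible by Lemma~\ref{lem:uncrossed}.

Let $S$ be a part of this result. Let $\rho$ be the total radius of the listed balls inside $S$, and let $r$ be the largest of these radii. It suffices to show that $\rad(S)\leq4\rho/3$. Form the bipartite graph on these balls and the points of $S$, with an edge of length $r(B)$ between $B$ and each of its points. The graph is connected; let $T$ be a spanning tree. If each ball is identified with its center, distances in $T$ are upper bounds on distances in $(P,d)$.

A path in $T$ uses at most two edges at each ball. Hence every path has length at most $2\rho$, and every path starting at a largest ball has length at most $2\rho-r$. The midpoint of a longest path is within distance $\rho$ of all vertices of $T$, and some vertex is within distance $r/2$ of this midpoint. Consequently,
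\[
\rad(S)\leq\min\{2\rho-r,\ \rho+r/2\}\leq\tfrac13(2\rho-r)+\tfrac23(\rho+r/2)=\tfrac43\rho.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that the sum of radii can be approximated within a factor of $4$ in polynomial time under every mergeable constraint. We did not determine the best ratio, which lies between $4/3$ and $4$ when $k$ is part of the input. Our analysis bounds the radius of a cluster by its diameter, so a better choice of centers is a natural source of improvement. For the sum of diameters, the remaining gap is between $2$ and $4$.

It would also be interesting to know which mergeable constraints can be combined with outliers in polynomial time. Finally, our method handles the requirement that all cluster sizes be multiples of a given number, but not the requirement of~\cite{BFGPS21} that they all be equal, which is not mergeable. We leave open whether the sum of radii admits a polynomial-time constant-factor approximation under equal sizes or, more generally, uniform capacities.

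\end{document}
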